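\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{itheorem}{Informal Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Divergence of the default CMA-ES]{Almost Sure Divergence of the Default CMA-ES on a Strongly Convex Function}
\author{Claude}
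\date{Autonomous unpublished manuscript}

\begin{abstract}
The covariance matrix adaptation evolution strategy (CMA-ES) is a standard method for derivative-free optimization. Its convergence proofs concern simplified variants or restricted learning rates, and it has been open whether the algorithm with its default parameter formulas converges on smooth strongly convex functions. We show that it need not. In every sufficiently high dimension $d$ we give a strongly convex function with Lipschitz gradient, whose sublevel sets are Euclidean balls and whose condition number is $1+O(d^{-3/8})$. On this function, for every sufficiently large population, the mean tends to infinity geometrically, almost surely and from every initial state. We also prove that, for large populations, the same algorithm converges linearly on every positive definite quadratic, at a rate independent of the Hessian. Both results use a Lyapunov function built from the trace of the inverse covariance, which controls the algorithm when its covariance degenerates.
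\end{abstract}

\maketitle

\section{Introduction}
Let $f:\R^d\to\R$ be an objective that can be evaluated but whose derivatives are unavailable. The CMA-ES \cite{HO,Hansen} minimizes $f$ by adapting a Gaussian distribution $N(m,\sigma^2\bC)$. In each generation it draws independent standard Gaussian vectors $u_1,\dots,u_\lambda$ and sorts them as $u_{1:\lambda},\dots,u_{\lambda:\lambda}$ by increasing value of $f(m+\sigma\bC^{1/2}u_i)$. It then forms
\[
\hat\nu=\sum_{j=1}^{\mu}w_ju_{j:\lambda},\qquad \hat M=\sum_{j=1}^{\mu}w_ju_{j:\lambda}u_{j:\lambda}^\top,
\]
and performs the updates
\begin{equation}\label{eq:cma}
\begin{aligned}
m'&=m+\sigma\bC^{1/2}\hat\nu,\\
p_\sigma'&=(1-c_\sigma)p_\sigma+\sqrt{c_\sigma(2-c_\sigma)\mu_w}\,\hat\nu,\qquad
\sigma'=\sigma\exp\Big(\frac{c_\sigma}{d_\sigma}\Big(\frac{|p_\sigma'|}{\chi_d}-1\Big)\Big),\\
p_c'&=(1-c_c)p_c+h_\sigma\sqrt{c_c(2-c_c)\mu_w}\,\bC^{1/2}\hat\nu,\\
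\bC'&=\big(1-c_1-c_\mu+(1-h_\sigma)c_1c_c(2-c_c)\big)\bC+c_1p_c'p_c'^\top+c_\mu\bC^{1/2}\hat M\bC^{1/2}.
\end{aligned}
\end{equation}
The evolution paths $p_\sigma,p_c$ start at zero, $\chi_d=\E|u_1|$, and $\mu_w=1/\sum_jw_j^2$. In generation $n\ge0$, the switch $h_\sigma$ is the indicator of $|p_\sigma'|<(1.4+\frac2{d+1})\chi_d(1-(1-c_\sigma)^{2(n+1)})^{1/2}$.

The population size $\lambda$ is the parameter that users are expected to increase, and the others are computed from it. By the \emph{default CMA-ES} we mean \eqref{eq:cma} with the formulas of \cite[Table 1]{Hansen}: $\mu=\lfloor\lambda/2\rfloor$, weights $w_j\propto\log\frac{\lambda+1}{2j}$ summing to one, and
\begin{gather*}
c_\sigma=\frac{\mu_w+2}{d+\mu_w+5},\qquad d_\sigma=1+c_\sigma+2\max\Big\{0,\sqrt{\tfrac{\mu_w-1}{d+1}}-1\Big\},\qquad c_c=\frac{4+\mu_w/d}{d+4+2\mu_w/d},\\
c_1=\frac2{(d+1.3)^2+\mu_w},\qquad c_\mu=\min\Big\{1-c_1,\ \frac{2(\mu_w-2+1/\mu_w)}{(d+2)^2+\mu_w}\Big\}.
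\end{gather*}
For large $\lambda$ we have $c_1+c_\mu=1$. The negative weights of the active update in \cite{Hansen} are then scaled to zero, so our results apply to that version too.

Experiments show linear convergence of the CMA-ES on large classes of functions, and proving this without modifying the algorithm is a recognized open problem \cite{GWAH}. The natural class is that of strongly convex functions with Lipschitz gradient, where the elitist $(1+1)$-ES is known to converge linearly \cite{AAGM}. We show that the corresponding statement for the default CMA-ES is false.

\subsection{Main results}
Fix $\delta=d^{-3/8}$. Let $R(x)$ be the least $R\ge0$ such that $x$ lies in the ball of radius $R$ centered at $\delta Re_1$. The function $f=R^2/2$ has its minimum at $0$, and its Hessian is $I+O(\delta)$ away from $0$.

\begin{itheorem}
Let $d$ be large and $\lambda\ge\lambda_0(d)$. On $f=R^2/2$, from every initial state, the mean of the default CMA-ES tends to infinity geometrically with probability one.
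\end{itheorem}
The precise statement is Theorem \ref{thm:div}. The centers of the level sets move as the step size grows. The mean chases them, and the step-size rule reads this steady motion as a reason to grow further. When the level sets are concentric, the failure disappears.

\begin{itheorem}
Let $d\ge1$ and $\lambda\ge\lambda_0(d)$. On every positive definite quadratic, from every initial state, the default CMA-ES converges linearly with probability one. The bound on the rate depends only on $d$.
\end{itheorem}
This is Theorem \ref{thm:quad}. Both statements concern infinite time at a fixed population size. Rare samples will therefore bring the covariance arbitrarily close to singular, and the proofs must control the algorithm there.

For this we use an idea of Tan and Chen \cite{TC}. They proved geometric ergodicity of ensemble Langevin dynamics with a Lyapunov function that multiplies the trace of the inverse covariance by a coercive factor. The inverse covariance supplies a drift near the singular boundary, where the log determinant does not. We show that the trace of the inverse covariance, multiplied by a small power of the determinant, has such a drift for the CMA-ES on every smooth strongly convex function (Theorem \ref{thm:drift}).

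\subsection{Related work}
Akimoto, Auger, Glasmachers and Morinaga \cite{AAGM} prove linear convergence of the $(1+1)$-ES on smooth strongly convex functions, allowing covariance adaptation with an imposed bound on the condition number. Glasmachers and Krause \cite{GK} obtain a Hessian-independent rate on quadratics for a different algorithm that estimates curvature. For step-size adaptation with recombination on scaling-invariant functions, Tour\'e, Auger and Hansen \cite{TAH} prove linear behavior, which may be convergence or divergence. Our example is scaling-invariant.

The closest work is Gissler's thesis \cite{Gthesis}, which proves linear convergence of the CMA-ES on ellipsoidal functions under conditions on its parameters. The accompanying irreducibility theory \cite{GWAH} assumes $c_1+c_\mu<1$, which excludes the default rates for large $\lambda$. Gissler \cite{Glocal} recently proved local linear convergence of step-size adaptive strategies near nondegenerate minima. We know of no earlier proof that the CMA-ES diverges on a strongly convex function.

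Replacing ranks by quantiles for large populations is standard in information-geometric optimization \cite{OAAH}. Deterministic models of this kind, without evolution paths, are studied in \cite{Akimoto,AO}. Our comparison of the probabilities of entering and leaving a region follows the approach to metastability of Freidlin and Wentzell \cite{FW}.

\subsection{Notation}
We write $\Sigma=\sigma^2\bC$, with eigenvalues $\Lambda_1\ge\dots\ge\Lambda_d$, and
\[
T=\Tr\Sigma,\qquad J=\Tr\Sigma^{-1},\qquad\cond\Sigma=\Lambda_1/\Lambda_d .
\]
The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. The vector $u$ is standard Gaussian, and $\varphi,\Phi$ are the standard normal density and distribution function. Positive constants $c,C$ are universal. Constants $c_d,C_d$ may depend on $d$ and on the number $\kappa$ below, but not on $\lambda$. The symbol $o_\lambda(1)$ refers to $\lambda\to\infty$ at fixed $d$, and $o(\cdot)$ refers to $d\to\infty$. Both are uniform in the state.

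Section \ref{sec:large} introduces the Lyapunov function and treats quadratics. Section \ref{sec:div} presents the counterexample. Section \ref{sec:proofs} contains the proofs, and the appendix contains supporting estimates.

\section{Large populations: convergence on quadratics}\label{sec:large}
\begin{assumption}\label{as}
The minimum of $f$ is $f(0)=0$. For some $\kappa\ge1$, both $f-\frac12|x|^2$ and $\frac\kappa2|x|^2-f$ are convex.
\end{assumption}

\subsection{The limit map}
Put $a=\sqrt{c_1}\,\sigma p_c$ and $\alpha=\Sigma^{-1/2}a$. Then $|\alpha|\le1$ at all times, because $\bC'\succeq c_1p_c'p_c'^\top$. We call $\zeta=(m,\Sigma,a)$ the \emph{state}. The other path enters our estimates only through $\omega=|p_\sigma|/\lambda$.

Let $K_t$ be the sublevel set of $u\mapsto f(m+\Sigma^{1/2}u)$ that has Gaussian measure $t$. Let $U(u)=\inf\{t:u\in K_t\}$, which is uniform on $(0,1)$. With $w(t)=2\log^+\frac1{2t}$, define
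\begin{equation}\label{eq:W}
W=w(U)=2\int_0^{1/2}\one_{K_t}\frac{dt}t,\qquad \nu=\E[Wu],\qquad M=\E[Wuu^\top].
\end{equation}
As $\lambda\to\infty$, one generation approaches the map
\[
\cT\zeta=\Big(m+\Sigma^{1/2}\nu,\ \ e^{\beta|\nu|}\big(\Sigma^{1/2}M\Sigma^{1/2}+\tfrac14aa^\top\big),\ \ \tfrac12e^{\beta|\nu|/2}a\Big),\qquad\beta=\frac{\sqrt{d+1}}{\chi_d}\in[1,2].
\]
We will often use the bounds
\begin{equation}\label{eq:univ}
|\nu|\le\sqrt2,\qquad cI\preceq M\preceq CI,\qquad\log\det M\ge-C\sqrt d .
\end{equation}
Indeed $\E W=1$ and $\E W^2=4$. For a unit vector $z$, Cauchy--Schwarz gives $z\cdot\nu\le\E[W(z\cdot u)_+]\le\sqrt2$, and it also gives $\|M-I\|_F\le C$. The lower bound on $M$ holds because $W\ge1$ on $K_{1/4}$ while $\PP(|z\cdot u|\le1/8)\le1/10$. The last two facts give the bound on the determinant.

For two states set
\[
\dist(\zeta,\zeta')=|\Sigma^{-1/2}(m'-m)|+\|\log(\Sigma^{-1/2}\Sigma'\Sigma^{-1/2})\|+\min\{1,|\Sigma^{-1/2}(a'-a)|\}.
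\]
A function $G$ is \emph{regular} if $|G(\zeta')-G(\zeta)|\le C_d\dist(\zeta,\zeta')$ for all $\zeta,\zeta'$.

\begin{lemma}\label{lem:pop}
Let Assumption \ref{as} hold and let $\lambda$ be large. Put
\[
\xi=|\hat\nu-\nu|+\|\hat M-M\|,\qquad Y=1+|\hat\nu|+\log^+\|\hat M\|+\log^+\|\hat M^{-1}\|.
\]
The following hold in every generation, conditionally on the past.
\begin{enumerate}
\item[(i)] $\PP(\xi>\lambda^{-1/8})\le C_d\lambda^{-1/8}$ and $\E Y^2\le C_d\log^2\lambda$.
\item[(ii)] If $\omega\le\lambda^{1/4}$ and $\|\hat M\|\le C$, then $\omega'=o_\lambda(1)$ and
\[
\Sigma'=e^{\beta|\hat\nu|}\Sigma^{1/2}\big(\hat M+\tfrac14\alpha\alpha^\top+o_\lambda(1)\big)\Sigma^{1/2},\qquad a'=e^{\beta|\hat\nu|/2}\Sigma^{1/2}\big(\tfrac12\alpha+o_\lambda(1)\big).
\]
In particular, $\dist(\cT\zeta,\zeta')=o_\lambda(1)$ if $\omega\le\lambda^{1/4}$ and $\xi\le\lambda^{-1/8}$.
\item[(iii)] If $G$ is regular, then $(G(\zeta')-\omega')-(G(\zeta)-\omega)\ge\omega/2-C_dY$.
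\end{enumerate}
\end{lemma}
The proof is in Appendix \ref{app:pop}.

\subsection{An inverse covariance Lyapunov function}
For $0<\theta<1/(2d)$, define
\[
\Psi=-\log\Tr\Sigma^{-1}-\theta\log\det(\Sigma+aa^\top),\qquad s=|\Sigma^{1/2}\nabla f(m)|+T .
\]
Since $\det(\Sigma+aa^\top)=(1+|\alpha|^2)\det\Sigma$, the function $\Psi$ is regular. It also satisfies
\begin{equation}\label{eq:Psi}
\Psi\le(1-d\theta)\log\Lambda_d .
\end{equation}

\begin{theorem}\label{thm:drift}
Under Assumption \ref{as} there are $\theta\in(0,\frac1{2d})$, $c_d>0$ and $X_0<\infty$, depending only on $d$ and $\kappa$, such that
\[
\Psi(\cT\zeta)\ge\Psi(\zeta)+c_d\qquad\text{for all }\zeta\notin\cK:=\{sJ\le X_0\}.
\]
\end{theorem}
On $\cK$ we have $\cond\Sigma\le X_0$ and $|m|^2\le|\nabla f(m)|^2\le Js^2\le X_0^2T$. Thus $\Psi$ increases whenever the covariance is badly conditioned or too small for the distance to the minimizer. The proof is in Section \ref{sec:pdrift}. On quadratics there is also a decreasing energy, and combining the two gives convergence.

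\begin{theorem}\label{thm:quad}
For every $d$ there are $\lambda_0$ and $c_d>0$ with the following property. Let $f$ be a strictly increasing function of a positive definite quadratic form in $x-x^*$, and let $\lambda\ge\lambda_0$. For all $m_0\in\R^d$, $\sigma_0>0$ and $\bC_0\succ0$, the default CMA-ES satisfies
\[
\limsup_{n\to\infty}\frac1n\log\big(|m_n-x^*|^2+\Tr\Sigma_n\big)\le-c_d\qquad\text{almost surely}.
\]
\end{theorem}
The proof is in Section \ref{sec:pquad}.

\section{Divergence on a strongly convex function}\label{sec:div}
\subsection{Counterexample: balls with moving centers}
From now on we write
\[
\delta=d^{-3/8},\qquad\eps=d^{-1/2},\qquad L=\log d .
\]
Solving $|x-\delta Re_1|=R$ gives
\begin{equation}\label{eq:f}
R(x)=\frac{\sqrt{(1-\delta^2)|x|^2+\delta^2x_1^2}-\delta x_1}{1-\delta^2},\qquad f=\tfrac12R^2 .
\end{equation}
For large $d$, the function $R$ is $2$-Lipschitz. Expanding the square shows that $f$ is $C^1$, with $\|\nabla^2f-I\|\le C\delta$ on $\R^d\setminus\{0\}$. A multiple of $f$ therefore satisfies Assumption \ref{as} with $\kappa=1+O(\delta)$.

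\begin{theorem}\label{thm:div}
There is $d_0$ such that for every $d\ge d_0$ there is $\lambda_0(d)$ with the following property. Let $\lambda\ge\lambda_0(d)$. For all $m_0\in\R^d$, $\sigma_0>0$ and $\bC_0\succ0$, the default CMA-ES applied to \eqref{eq:f} satisfies, almost surely,
\[
\liminf_{n\to\infty}\frac1n\log\Lambda_d(\Sigma_n)>0\qquad\text{and}\qquad\liminf_{n\to\infty}\frac1n\log|m_n|>0 .
\]
\end{theorem}

\begin{remark}
There is also a $C^\infty$ example. Multiply $f-\frac12|x|^2$ by a smooth radial cutoff that vanishes near $0$ and equals one outside the unit ball. The Hessian is still $I+O(\delta)$. On \eqref{eq:f}, a sample falls in the unit ball with conditional probability at most $\Lambda_d^{-d/2}$. By the conditional Borel--Cantelli lemma, all samples of a run stay outside some random ball around $0$. By homogeneity, the run started from $(rm_0,r\sigma_0,\bC_0)$ never samples the unit ball, with probability tending to one as $r\to\infty$. On that event it diverges on the smoothed function as well.
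\end{remark}

\subsection{Entering and leaving the growth region}
The following picture guides the proof. Suppose that $\Sigma$ is nearly a multiple of the identity, and put $v=m/\sqrt T$. The samples lie near a level set centered at $\delta\sqrt Te_1$, so $|\nu|$ is of order $|v-\delta e_1|$. Selection shrinks $T$ at a rate of order $\eps$, while the step-size rule inflates it at rate $\beta|\nu|$. Since $\delta\gg\eps$, inflation wins unless $v$ is very close to $\delta e_1$, and inflation drives $v$ toward $0$. We will show that noise crosses the narrow window around $\delta e_1$ more easily than it leaves the region near $0$.

Define
\[
\cG=\{\cond\Sigma<4,\ |v|<\tfrac12d^{-3/10},\ |\alpha|<1/d\},\qquad\cS=\{\zeta\in\cG:|v|<\delta/2\}.
\]
In the next three propositions, $f$ is given by \eqref{eq:f}, $d$ is large, and $\lambda$ is large depending on $d$. The first says that the limit map has no trap outside $\cG$.

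\begin{proposition}\label{prop:trap}
For every $\zeta\in\cK$ there is $n\ge1$ such that $\Psi(\cT^n\zeta)>\Psi(\zeta)$ or $\cT^n\zeta\in\cG$.
\end{proposition}

\begin{proposition}\label{prop:enter}
Suppose that $\zeta\in\cG\setminus\cS$ and $\omega\le\lambda^{1/4}$. With probability at least $\exp(-\lambda d^{-3/5})$, the algorithm reaches $\cS$ with $\omega\le1$ within $d$ generations.
\end{proposition}

\begin{proposition}\label{prop:stay}
There is $N=N(d)$ with the following property. Suppose that $\zeta\in\cS$ and $\omega\le\lambda^{1/4}$. With probability at least $1-\exp(-\lambda d^{-11/20})$, after $N$ generations the state is in $\cS$, $\omega\le1$, and $\Psi$ has increased by at least $2$.
\end{proposition}
Since $11/20<3/5$, leaving $\cS$ is exponentially less likely than entering it. The standard initialization $\bC_0=I$ lies in $\cS$ whenever $|m_0|<\frac12\delta\sigma_0\sqrt d$. From such a start, the growth begins at once with high probability.

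\section{Proofs}\label{sec:proofs}
We use the following known results.
\begin{itemize}
\item A convex function of $u$ has a log-concave distribution function \cite{Prekopa}.
\item If $K^r$ is the $r$-neighborhood of $K$, then $\PP(u\in K^r)\ge\Phi(\Phi^{-1}(\PP(u\in K))+r)$ \cite{Borell}. In particular, Lipschitz functions of $u$ have Gaussian concentration.
\item If $q$ is a quadratic polynomial and $q(u)$ has variance $\varsigma^2>0$, then $\PP(|q(u)-\tau|\le r\varsigma)\le C\sqrt r$ for all $\tau$ and $r>0$ \cite{CW}.
\item If $\E[D_j\mid\text{past}]\ge b$ and $\E[D_j^2\mid\text{past}]$ is bounded, then $\liminf_nn^{-1}\sum_{j\le n}D_j\ge b$ almost surely. This is the martingale strong law.
\end{itemize}
We also use an elementary fact.
\begin{itemize}
\item[$(*)$] Let $P\le0$ and $Q$ be continuous on a compact set, with $Q<0$ on $\{P=0\}$. Then $\max(P+\theta Q)<0$ for all small $\theta>0$.
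\end{itemize}
The next lemma, proved in Appendix \ref{app:quad}, describes selection on an ellipsoid.

\begin{lemma}\label{lem:ell}
Let $q(u)=g\cdot u+\frac12u^\top Hu$ have variance $\varsigma^2>0$, where $H=\operatorname{diag}(h_i)\succeq0$. Let $K=\{q\le\tau\}$ have Gaussian measure $t\in(0,1/2]$.
\begin{enumerate}
\item[(i)] There is a diagonal matrix $A$ with $1/(12\varsigma)\le A_{ii}\le1/h_i$ such that $\E[u\mid K]=-Ag$. If $g=0$, then $\E[uu^\top\mid K]=I-AH$.
\item[(ii)] If $\|H\|_F=1$ and $h=\|H\|\le1/4$, then $q$ has a continuous density $p$ with $t/(10\varsigma)\le p(\tau)\le C$, and
\[
|\E[u\one_K]+p(\tau)g|\le Ch|g|,\qquad\|\E[(uu^\top-I)\one_K]+p(\tau)H\|\le C(h^2+|g|^2).
\]
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:drift}}\label{sec:pdrift}
Normalize the objective by setting
\[
q(u)=\frac{f(m+\Sigma^{1/2}u)-f(m)}s,\qquad g=\nabla q(0),\qquad H=\frac\Sigma s .
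\]
Then $q(0)=0$ and $|g|+\Tr H=1$, and both $q-\frac12u^\top Hu$ and $\frac\kappa2u^\top Hu-q$ are convex. Let $\cQ$ be the set of all pairs $(q,H)$ with these properties and $H\succeq0$. Singular $H$ is allowed.

Every such pair satisfies $\frac12u^\top Hu\le q(u)-g\cdot u\le\frac\kappa2u^\top Hu$. Hence $\cQ$ is compact under locally uniform convergence, and $q$ is affine with slope $g\cdot z$ along each $z\in\ker H$. Each $q$ is either linear and nonconstant or strictly convex in some direction, so $q(u)$ has no atom. Thus \eqref{eq:W} defines $W,\nu,M$ on $\cQ$, and \eqref{eq:univ} holds there.

If $q_n\to q$, the distribution functions converge uniformly, so $W_n\to W$ almost everywhere. Since $\E W_n^2=4=\E W^2$, the convergence also holds in $L^2$. Therefore $\nu$ and $M$ are continuous on $\cQ$, and $\cT$ is continuous.

\begin{lemma}\label{lem:bdry}
Let $(q,H)\in\cQ$.
\begin{enumerate}
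\item[(i)] If $z\in\ker H$ is a unit vector, then $z^\top M^{-1}z\le(1-|\nu|/2)^{-1}$.
\item[(ii)] If $\nu=0$ and $|\alpha|\le1$, then $\det(M+\frac12\alpha\alpha^\top)<1+|\alpha|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $(z^\top M^{-1}z)^{-1}=\min_{y\perp z}\E[W((z+y)\cdot u)^2]$, we bound this expectation from below. If $g\cdot z=0$, then $W$ is independent of $z\cdot u$, and the expectation is at least $1$.

Otherwise we may assume $g\cdot z>0$. The distribution function $F$ of $q(u)$ is positive and log-concave, so $W=2(-\log2F(q))_+$ is a convex nonincreasing function of $q$. Condition on the component of $u$ orthogonal to $z$. Then $W=\psi(Z)$ with $Z=z\cdot u$, where $\psi$ is convex, nonincreasing and zero near $+\infty$. Appendix \ref{app:1d} shows that such functions satisfy
\begin{equation}\label{eq:1d}
\E[\psi(Z)(Z+b)^2]\ge\E[\psi(Z)]+\tfrac12\E[\psi(Z)Z]\qquad\text{for all }b\in\R .
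\end{equation}
Take $b=y\cdot u$ and average. The resulting lower bound is $1+\frac12z\cdot\nu\ge1-|\nu|/2$.

(ii) If $g\cdot z\ne0$ for some $z\in\ker H$, then $W$ is monotone and nonconstant along $z$, so $z\cdot\nu\ne0$. Hence $q$ is constant along $\ker H$, and it has a minimizer $u_*$. Each $K_t$ is convex and contains a ball of some radius $\rho>0$ around $u_*$. The dilation $u_*+(1+r)(K_t-u_*)$ therefore contains the $r\rho$-neighborhood of $K_t$. By isoperimetry, its Gaussian measure has positive derivative at $r=0$, that is,
\[
\E[(d-u\cdot(u-u_*))\one_{K_t}]>0 .
\]
Integrating against $2\,dt/t$ and using $\nu=0$ gives $\Tr M<d$.

Let $x$ be the least eigenvalue of $M$. Applying $\log y\le y-1$ to the other eigenvalues gives $\log\det M<1-x+\log x\le0$. Also
\[
\det(M+\tfrac12\alpha\alpha^\top)\le\Big(1+\frac{|\alpha|^2}{2x}\Big)\det M .
\]
This proves the claim if $x\ge1/2$. If $x<1/2$, the logarithm of $\det(M+\frac12\alpha\alpha^\top)/(1+|\alpha|^2)$ is at most $1-x+\log\frac{2x+1}4\le\frac12-\log2<0$.
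\end{proof}

Put $B=\Sigma^{-1}/J$, which is positive semidefinite with unit trace. The definition of $\cT$ gives $\Psi(\zeta)-\Psi(\cT\zeta)\le P+\theta Q$, where
\[
P=-\beta|\nu|+\log\Tr(BM^{-1}),\qquad Q=d\beta|\nu|+\log\frac{\det(M+\frac12\alpha\alpha^\top)}{1+|\alpha|^2}.
\]
Both are continuous on the compact set of all $(q,H,B,\alpha)$.

On the subset where $\Tr(BH)=0$, the range of $B$ lies in $\ker H$. There Lemma \ref{lem:bdry}(i) gives
\[
P\le-|\nu|-\log(1-|\nu|/2)\le-|\nu|/8 .
\]
The last inequality follows from concavity of $x+\log(1-x/2)$ and its values at $0$ and $\sqrt2$. By Lemma \ref{lem:bdry}(ii) and $(*)$, we can fix $\theta<1/(2d)$ so that $P+\theta Q\le-2c_d$ on this subset. By compactness, $P+\theta Q\le-c_d$ whenever $\Tr(BH)$ is small enough. For an actual state, $\Tr(BH)=d/(sJ)$. \qed

\subsection{Proof of Theorem \ref{thm:quad}}\label{sec:pquad}
The algorithm uses only ranks, so after an affine change of variables we may take $f=\frac12|x|^2$. In the new variables the samples are $m+\Sigma^{1/2}Ou_i$, where $O$ is orthogonal and determined by the past. Renaming $Ou_i$ as $u_i$ changes \eqref{eq:cma} only by rotating the increment of $p_\sigma$. The proof of Lemma \ref{lem:pop} uses only the norm of this increment, so the lemma still applies.

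Let $E=\frac12|m|^2+\theta_0(T+|a|^2)$ and $b=|a|^2/s\in[0,\Tr H]$. In the notation of Section \ref{sec:pdrift}, we have $q=g\cdot u+\frac12u^\top Hu$ and
\[
\frac{E(\cT\zeta)-E(\zeta)}s=q(\nu)+\theta_0\Big[e^{\beta|\nu|}\big(\Tr(HM)+\tfrac b2\big)-\Tr H-b\Big].
\]
Work in an eigenbasis of $H$ and average Lemma \ref{lem:ell}(i) over $t$. This gives $\nu=-Ag$ with $0<A_{ii}\le1/h_i$. Hence $q(\nu)\le-\frac12g^\top Ag$, which is negative unless $g=0$. If $g=0$, then $\nu=0$ and $M=I-AH$ with $H\ne0$, so the bracket is negative.

By $(*)$ we can fix $\theta_0$ so that $E(\cT\zeta)\le E(\zeta)-c_ds$ for all $\zeta$. Since $E\le C_ds(1+sJ)$, the map $\cT$ decreases $\log E$ everywhere, and by a fixed amount on $\cK$. The function $\log E$ is regular, because $E$ is comparable to $|m|^2+T$ and a change of state of size $r\le1$ changes it by at most $C_drE$.

On $\cK$, the map $\cT$ decreases $\Psi$ by at most $C_d$. Theorem \ref{thm:drift} therefore gives a constant $A_0\ge2$ for which the regular function $G=\Psi-A_0\log E$ satisfies $G(\cT\zeta)\ge G(\zeta)+c_d$ for all $\zeta$.

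By Lemma \ref{lem:pop}, the increment of $G-\omega$ in one generation is at least
\[
D=\begin{cases}\frac12c_d\one_{\{\xi\le\lambda^{-1/8}\}}-C_dY\one_{\{\xi>\lambda^{-1/8}\}}&\text{if }\omega\le\lambda^{1/4},\\[2pt]\frac12\lambda^{1/4}-C_dY&\text{otherwise}.\end{cases}
\]
For large $\lambda$, Cauchy--Schwarz shows that $D$ has conditional mean at least $c_d/4$. Its conditional second moment is bounded. Hence $\liminf G_n/n\ge c_d/4$. Finally, \eqref{eq:Psi} gives $G\le-(A_0-1+d\theta)\log E+C_d$. \qed

\subsection{Selection on the counterexample}
For the rest of Section \ref{sec:proofs}, $f$ is given by \eqref{eq:f} and $d$ is large. We now use a different normalization:
\[
\bar R=\E R(m+\Sigma^{1/2}u),\quad y=m-\delta\bar Re_1,\quad\gamma=\frac{\Sigma^{1/2}y}{\|\Sigma\|_F},\quad H=\frac\Sigma{\|\Sigma\|_F},\quad h=\|H\|\in[\eps,1].
\]

\begin{lemma}\label{lem:mom}
\begin{enumerate}
\item[(i)] If $h\le1/4$ and $|\gamma|\le1$, there is $k\in[c,C\log(1/h)]$ such that
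\[
|\nu+k\gamma|+\|M-I+kH\|\le C\log^2(1/h)\,(h^{3/2}+|\gamma|^2).
\]
\item[(ii)] If $|\nu|\le d^{-2/5}$, then $|\gamma|\le C\sqrt\delta$ and $\|\Sigma^{1/2}M\Sigma^{1/2}\|_F\le(1-h^3/24+o(1))\|\Sigma\|_F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R_t$ be the $t$-quantile of $R(m+\Sigma^{1/2}u)$. Then $K_t=\{\gamma_t\cdot u+\frac12u^\top Hu\le\tau_t\}$ for some $\tau_t$, where $\gamma_t$ is defined like $\gamma$ with $R_t$ in place of $\bar R$. Gaussian concentration gives
\begin{equation}\label{eq:gt}
|\gamma_t-\gamma|\le C\delta h\sqrt{\log(1/t)}\qquad(t\le1/2).
\end{equation}
Put $\nu_t=\E[u\mid K_t]$ and $M_t=\E[uu^\top\mid K_t]$. Then $\nu=2\int_0^{1/2}\nu_t\,dt$ and $M=2\int_0^{1/2}M_t\,dt$. As for any set of Gaussian measure $t\le1/2$, we have $|\nu_t|^2+\|M_t\|\le C\log(1/t)$.

(i) The range $t\le h^2$ contributes $O(h^2\log(1/h))$ to $\nu$ and to $M-I$. On the remaining range apply Lemma \ref{lem:ell}(ii), with densities $p_t$, and set $k=2\int_{h^2}^{1/2}p_t(\tau_t)\,dt/t$. The bounds on $p_t$ give the stated range of $k$. The error terms are integrated against $dt/t$ and bounded using \eqref{eq:gt} and $\delta\le h^{3/4}$.

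(ii) The function $\rho(g)=|g|^2(|g|^2+\frac12)^{-1/2}$ is Lipschitz. By Lemma \ref{lem:ell}(i) and \eqref{eq:gt},
\[
-\gamma\cdot\nu_t\ge\frac{\rho(\gamma_t)}{12}-|\gamma-\gamma_t||\nu_t|\ge\frac{\rho(\gamma)}{12}-C\delta\log(1/t).
\]
Integration gives $\rho(\gamma)\le12|\gamma||\nu|+C\delta$, and hence $|\gamma|\le C\sqrt\delta$.

Let $K_t^0,W^0,M^0$ be the objects associated with $q^0=\frac12u^\top Hu$. For $r>0$,
\[
\PP\big(K_t\triangle\{q^0\le\tau_t\}\big)\le\PP(|q^0-\tau_t|\le r)+\PP(|\gamma_t\cdot u|>r)\le C\sqrt r+|\gamma_t|^2/r^2 .
\]
The sets $\{q^0\le\tau_t\}$ and $K_t^0$ are nested, and $\PP(K_t^0)=\PP(K_t)$. Therefore $\PP(K_t\triangle K_t^0)\le\min\{2t,C|\gamma_t|^{2/5}\}$. By \eqref{eq:W} and Minkowski's inequality, $\|W-W^0\|_{L^2}=o(1)$, so $\|M-M^0\|=o(1)$.

In an eigenbasis of $H$, Lemma \ref{lem:ell}(i) shows that $M^0$ is diagonal with entries in $[0,1-h_i/12]$. Thus $\|HM^0\|_F^2\le1-h^3/12$, which proves the claim.
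\end{proof}

The next lemma records how such a matrix $M$ improves the spectrum.

\begin{lemma}\label{lem:ratio}
Let $\Sigma'$ be a positive multiple of $\Sigma^{1/2}\tilde M\Sigma^{1/2}$. Suppose that $\|\tilde M-I+kH\|\le\eta$, where $k\ge c$ and $kh+\eta\le1/4$. Then for every $i$,
\[
\Lambda_1'/\Lambda_i'\le e^{4\eta}\max\{e^{-ch}\Lambda_1/\Lambda_i,\ 3/2\}.
\]
\end{lemma}
\begin{proof}
Up to the scalar, $\Sigma'$ lies between the matrices $\Sigma((1\pm\eta)I-kH)$. Their ordered eigenvalues are $\Lambda_i(1\pm\eta-kh_i)$, where $h_i=\Lambda_i/\|\Sigma\|_F$. So the ratio is multiplied by at most
\[
\frac{1+\eta-kh_1}{1-\eta-kh_i}\le\exp(4\eta-k(h_1-h_i)).
\]
If $\Lambda_1/\Lambda_i\ge3/2$, then $h_1-h_i\ge h/3$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:trap}}
The map $\cT$ commutes with the scalings $(m,\Sigma,a)\mapsto(rm,r^2\Sigma,ra)$. These preserve $\cK$ and $\cG$ and add a constant to $\Psi$. Modulo scaling, $\cK$ is compact and $\cG$ is open.

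Suppose that the orbit $\zeta_n=\cT^n\zeta$ satisfies $\Psi_n\le\Psi_0$ and $\zeta_n\notin\cG$ for all $n\ge1$. Put $I_n=\sum_{j<n}\beta|\nu_j|$, where subscripts now denote time. By \eqref{eq:univ},
\begin{equation}\label{eq:det}
\tfrac1d\log\det\Sigma_n\ge\tfrac1d\log\det\Sigma_0+I_n-C\eps n .
\end{equation}

\textbf{Removing the path.} Choose $n_j\to\infty$ with $\Psi_{n_j}\ge\sup_{n\ge n_j}\Psi_n-1/j$. Theorem \ref{thm:drift} forces $\zeta_{n_j}\in\cK$ for large $j$. We have $a_n=2^{-n}e^{I_n/2}a_0$, and $\cond\Sigma\le X_0$ on $\cK$. So \eqref{eq:det} gives $|\alpha_{n_j}|^2\le C_d(e^{C\eps}/4)^{n_j}\to0$.

Take a limit point of the rescaled states $\zeta_{n_j}$. It lies in $\cK$ and has $a=0$. By continuity, its orbit also never increases $\Psi$ above its initial value and never enters $\cG$. We may therefore assume $a_n=0$ for all $n$.

\textbf{Reaching a flat spectrum.} By Theorem \ref{thm:drift}, the orbit visits $\cK$ at arbitrarily large times $n$. On $\cK$, the difference $\Psi-(\frac1d-\theta)\log\det\Sigma$ is bounded. So $\log\det\Sigma_n$ is bounded above at those times, and \eqref{eq:det} gives
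\[
I_n\le C\eps n+O(1),\qquad\log\|\Sigma_n\|_F\ge-C\eps n-O(1),
\]
where $O(1)$ does not depend on $n$. Hence $|\nu_j|>d^{-2/5}$ for at most $Cd^{-1/10}n+O(1)$ of the times $j<n$. Each of these steps increases $\log\|\Sigma\|_F$ by at most $C$.

Let $h_*$ be a small universal constant, fixed below, and take $d$ large in terms of it. If $h>h_*$ at all other times, then by Lemma \ref{lem:mom}(ii) each of them decreases $\log\|\Sigma\|_F$ by at least $h_*^3/48$. This contradicts the lower bound on $\|\Sigma_n\|_F$. So at some time $h\le h_*$ and $|\nu|\le d^{-2/5}\le h^{4/5}$.

At that time $|\gamma|\le C\sqrt\delta$, so $\log^2(1/h)|\gamma|=o(1)$. Lemma \ref{lem:mom}(i) then gives
\[
|\gamma|\le C\big(h^{4/5}+h^{3/2}\log^2(1/h)\big)\le h^{2/3}
\]
if $h_*$ is small enough.

\textbf{Reaching $\cG$.} We show by induction that from this time on
\begin{equation}\label{eq:inv}
h\le2h_*,\qquad|\gamma|\le h^{2/3}.
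\end{equation}
Under \eqref{eq:inv}, the error in Lemma \ref{lem:mom}(i) is at most $h^{5/4}$. Lemma \ref{lem:ratio} gives
\begin{equation}\label{eq:ratio}
\Lambda_1'/\Lambda_i'\le\max\{e^{-ch}\Lambda_1/\Lambda_i,\ 2\}.
\end{equation}
No ratio therefore ever exceeds twice its starting value. Since $h^{-2}=\sum_i(\Lambda_i/\Lambda_1)^2$, the first inequality in \eqref{eq:inv} persists.

For the second, note that $\|M-I\|\le Ckh$ and $|\nu|\le Ckh^{2/3}$. In particular $h'\ge he^{-Ckh}$. Coupling the two Gaussian distributions through the same $u$ gives
\[
|\bar R'-\bar R|\le2\sqrt T\big(|\nu|+\|e^{\beta|\nu|/2}M^{1/2}-I\|\big)\le Ckh^{2/3}\sqrt T .
\]
Since $T\le\sqrt d\,\|\Sigma\|_F$ and $\delta d^{1/4}\le h^{1/4}$, we obtain
\[
\frac{|\Sigma^{1/2}(y'-y)|}{\|\Sigma\|_F}\le h|\nu|+Ckh^{2/3}\,\delta d^{1/4}h^{1/2}\le Ckh^{17/12}.
\]
As $\Sigma'=e^{\beta|\nu|}\Sigma^{1/2}M\Sigma^{1/2}$, it follows that
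\[
|\gamma'|\le e^{-\beta|\nu|/2+Ckh}\big(|\gamma|+Ckh^{17/12}\big).
\]
If $|\gamma|\le h^{2/3}/2$, the right side is at most $h'^{2/3}$ when $h_*$ is small. Otherwise $|\nu|\ge kh^{2/3}/3$, and
\[
|\gamma'|\le h^{2/3}\exp\big(-kh^{2/3}/6+Ckh^{3/4}\big)\le h'^{2/3},
\]
again when $h_*$ is small. This fixes $h_*$ and proves \eqref{eq:inv}.

By \eqref{eq:ratio} and $h\ge\eps$, eventually $\cond\Sigma\le2$. Then $h\le2\eps$, so $|y|\le Cd^{-1/3}\sqrt T$. Since $\bar R\le2(|m|+\sqrt T)$, we get $|v|\le Cd^{-1/3}$. The orbit has entered $\cG$, which is a contradiction. \qed

\subsection{Proofs of Propositions \ref{prop:enter} and \ref{prop:stay}}
Both proofs take place in $\cN=\{\cond\Sigma\le6,\ |v|\le d^{-3/10}\}$. In this region $h\le6\eps$, and $|\gamma|$ is comparable to $|y|/\sqrt T$. Also $\bar R/\sqrt T=1+O(d^{-3/10})$, so $y/\sqrt T=v-\delta e_1+o(\eps)$. Thus $|\gamma|\le Cd^{-3/10}$, and Lemma \ref{lem:mom}(i) gives, with $k\in[c,CL]$,
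\begin{equation}\label{eq:iso}
\nu=-k\gamma+o(\eps),\qquad M=I-kH+o(\eps),\qquad|\nu|\ge c|v-\delta e_1|-o(\eps).
\end{equation}

\begin{lemma}\label{lem:step}
Let $\zeta\in\cN$, $|\alpha|<1/d$ and $\omega\le\lambda^{1/4}$. Suppose that $\|\hat M-I+kH\|\le\eta\le1/10$ for some $k\in[c,CL]$. Then, for large $\lambda$, we have $|\alpha'|<1/d$, $\omega'\le1$, and
\begin{align*}
\cond\Sigma'&\le e^{4\eta+o(\eps)}\max\{e^{-c\eps}\cond\Sigma,\ 3/2\},\\
\log(T'/T)&\ge\beta|\hat\nu|-CL\eps-2\eta,\\
|v'|&\le\max\{|v|,\delta/8\}\exp\big(-|\hat\nu|/4+CL\eps+\eta\big).
\end{align*}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:pop}(ii), $\Sigma'=e^{\beta|\hat\nu|}\Sigma^{1/2}\tilde M\Sigma^{1/2}$ with $\|\tilde M-\hat M\|\le d^{-2}$. Since $\tilde M\succeq\frac34I$, the same lemma bounds $\alpha'$ and $\omega'$. The first inequality is Lemma \ref{lem:ratio}. The second follows from $\tilde M\succeq(1-CL\eps-\eta)I$. For the third, combine the second with
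\[
|m'|/\sqrt T\le|v|+\sqrt6\,\eps|\hat\nu|\le\max\{|v|,\delta/8\}\,(1+|\hat\nu|/4).\qedhere
\]
\end{proof}

\subsubsection{Entering the growth region}
We use a change of measure. Under a new law $\mathbb Q$, the samples in a generation are drawn from $N(b,I)$, where $b$ depends on the past as follows. If $\big||v|-\delta\big|<L^3\eps$, take $b\perp\gamma$ with $|b|=L^2\eps$. Otherwise take $b=0$. After a nonzero shift has been used $\lfloor60L/\delta\rfloor$ times, take $b=0$ always. The relative entropy of $\mathbb Q$ with respect to $\PP$ is then at most
\[
\frac\lambda2\cdot\frac{60L}\delta\cdot L^4\eps^2=30\lambda L^5d^{-5/8}.
\]

Under $\mathbb Q$, the vectors $u_i-b$ are the samples of an ordinary generation with mean $m+\Sigma^{1/2}b$. Let $\hat\nu^b,\hat M^b$ be their weighted moments, so that
\[
\hat\nu=b+\hat\nu^b,\qquad\hat M=\hat M^b+b(\hat\nu^b)^\top+\hat\nu^bb^\top+bb^\top .
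\]
If $\zeta\in\cG$, the shifted state lies in $\cN$, and the shift changes $\gamma$ by $O(\eps|b|)$. By Lemma \ref{lem:pop}(i), with $\mathbb Q$-probability $1-o_\lambda(1)$ the sampling errors of $\hat\nu^b$ and $\hat M^b$ are at most $\lambda^{-1/8}$ in each of the first $d$ generations. On this event, while $\zeta\in\cG$, \eqref{eq:iso} gives
\[
\hat\nu=b-k\gamma+o(\eps),\qquad\hat M=I-kH+o(\eps).
\]

As long as shifts remain available, it follows that $|\hat\nu|\ge L^2\eps/2$. Inside the window this holds because $b\perp\gamma$, and outside it by the last bound in \eqref{eq:iso}. By Lemma \ref{lem:step}, the state stays in $\cG$, and $|v|$ contracts by a factor $e^{-L^2\eps/10}$ in each generation until $|v|<\delta/2$. This takes fewer than $d$ generations. Each generation in the window decreases $|v|$ by at least $\delta L^2\eps/25$. At most $50L/\delta+1$ shifts are therefore used, so they never run out.

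The event $A$ of the proposition thus has $\mathbb Q(A)\ge1/2$. The entropy inequality
\[
\mathbb Q(A)\log\frac1{\PP(A)}\le\mathrm{KL}(\mathbb Q\,\|\,\PP)+\log2
\]
gives $\PP(A)\ge\exp(-\lambda d^{-3/5})$ for large $d$ and $\lambda$. \qed

\subsubsection{Staying in the growth region}
We need a tail bound that is sharper than Lemma \ref{lem:pop}(i). It is proved in Appendix \ref{app:ld}.

\begin{lemma}\label{lem:ld}
For $\zeta\in\cN$, $r\in[d^{-2},1]$ and $\lambda\ge\lambda_0(d)$, we have $\PP(\xi\ge r)\le C_d\exp(-c\lambda r^2/L^4)$.
\end{lemma}

Let $V=\max\{0,\log(\frac12\cond\Sigma),\log(4|v|/\delta)\}$, so that $\cS=\{V<\log2,\ |\alpha|<1/d\}$. Call a generation \emph{admissible} if it starts with $V\le\log3$, $|\alpha|<1/d$ and $\omega\le\lambda^{1/4}$. In that case $\zeta\in\cN$, and \eqref{eq:iso} gives $|\hat\nu|\ge c\delta-\xi$. If also $\xi\le1/16$, then Lemma \ref{lem:step} applies with $\eta=\xi+o(\eps)$. Since $L\eps=o(\delta)$, it yields
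\[
V'\le\max\{V-c_*\eps,0\}+4\xi,\qquad\log(T'/T)\ge c\delta-3\xi,
\]
with a universal $c_*>0$.

Take $N=\lceil1/(c_*\eps)\rceil$. Put $\xi_n^*=\min\{\xi_n,1\}$ if generation $n$ is admissible, and $\xi_n^*=0$ otherwise. Suppose that $\sum_{n<N}\xi_n^*\le1/16$. By induction $V_n\le\log2+\frac14<\log3$, so every generation is admissible. At the end $V_N\le1/4$, the state is in $\cS$, and $\log T$ has increased by at least $c\delta/\eps-1$. On $\cS$, the function $\Psi-(1-d\theta)\log T$ has oscillation at most $C$. Since $\delta/\eps\to\infty$, the increase of $\Psi$ is at least $2$.

If instead $\sum_n\xi_n^*>1/16$, round each $\xi_n^*$ down to a multiple $r_n$ of $d^{-2}$. Then $\sum_nr_n\ge1/20$, so $\sum_nr_n^2\ge1/(400N)$. The number of possible vectors $(r_n)$ depends only on $d$. Successive conditioning and Lemma \ref{lem:ld} bound the probability of this case by
\[
C_d\exp(-c\lambda\eps/L^4)\le\exp(-\lambda d^{-11/20}).\qquad\qed
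\]

\subsection{Proof of Theorem \ref{thm:div}}
We first transfer the two statements about $\cT$ to the algorithm. Proposition \ref{prop:trap} gives an open cover of $\cK$ modulo scaling. By compactness, the time $n$ in that proposition can be bounded uniformly, and its conclusion then holds with a uniform margin. By Lemma \ref{lem:pop} and continuity of $\cT$, the algorithm follows these bounded orbit segments closely when $\lambda$ is large. Outside $\cK$ we use one step, Theorem \ref{thm:drift} and the regularity of $\Psi$.

We obtain $c_d\in(0,1)$ and $B_1$, both independent of $\lambda$, with the following property.
\begin{itemize}
\item[$(\dagger)$] For every state $\zeta$ with $\omega\le\lambda^{1/4}$ there is $n(\zeta)\le C_d$ such that, with probability at least $1-C_d\lambda^{-1/8}$, the following holds after $n(\zeta)$ generations. We have $\omega\le c_d$, and either $\Psi$ has increased by $2c_d$, or the state is in $\cG$ and $\Psi$ has decreased by at most $B_1-2$.
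\end{itemize}
Set $B_2=\lambda\exp(\lambda d^{-3/5})$ and
\[
Z=\Psi-\omega+\one_{\{\omega\le\lambda^{1/4}\}}\big(B_1\one_{\cG}+B_2\one_{\cS}\big).
\]

We divide the run into episodes of at most $C_d$ generations. Let $\bar Y$ be the sum of the variables $Y$ over an episode, so that $\E\bar Y^2\le C_d\log^2\lambda$. By Lemma \ref{lem:pop}(iii), $\Psi-\omega$ loses at most $C_d\bar Y$ in any episode. We bound the increment of $Z$ below by a variable $D$, according to the starting point. In cases (2)--(4), $\omega\le\lambda^{1/4}$ at the start.
\begin{enumerate}
\item If $\omega>\lambda^{1/4}$, run one generation and take $D=\frac12\lambda^{1/4}-C_d\bar Y$.
\item If $\zeta\notin\cG$, run $n(\zeta)$ generations. With $A$ the event in $(\dagger)$, take $D=c_d\one_A-C_d\bar Y\one_{A^c}$.
\item If $\zeta\in\cG\setminus\cS$, run until the event $A$ of Proposition \ref{prop:enter} occurs or $d$ generations have passed. Take $D=B_2\one_A-B_1-C_d\bar Y$.
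\item If $\zeta\in\cS$, run $N$ generations. With $A$ the event of Proposition \ref{prop:stay}, take $D=\one_A-(B_1+B_2+C_d\bar Y)\one_{A^c}$.
\end{enumerate}

For large $\lambda$, the conditional mean of $D$ is at least $c_d/2$ in every case. In (2) this follows from Cauchy--Schwarz. In (3) it holds because $B_2\PP(A)\ge\lambda$. In (4) it holds because
\[
B_2\,\PP(A^c)\le\lambda\exp\big(-\lambda(d^{-11/20}-d^{-3/5})\big)=o_\lambda(1).
\]
For fixed $\lambda$, the conditional second moments of $D$ are bounded. The martingale strong law shows that $Z$ grows at least linearly along the ends of episodes.

The episodes have bounded length, and $Z-(\Psi-\omega)$ is bounded. Also $Y_n/n\to0$ almost surely, by Lemma \ref{lem:pop}(i) and Borel--Cantelli. Hence $\liminf\Psi_n/n>0$, and \eqref{eq:Psi} gives the claim about $\Lambda_d$.

For the mean, note that $|m_{n+1}|\ge\Lambda_d(\Sigma_n)^{1/2}|\Sigma_n^{-1/2}m_n+\hat\nu|$. The vector $\hat\nu$ equals $\sum_jw_ju_{\pi(j)}$ for one of the $\lambda!$ permutations $\pi$, and each such sum has law $N(0,I/\mu_w)$. So the conditional probability that $|\Sigma_n^{-1/2}m_n+\hat\nu|\le n^{-2}$ is summable in $n$. By Borel--Cantelli, $|m_{n+1}|\ge n^{-2}\Lambda_d(\Sigma_n)^{1/2}$ for all large $n$. \qed

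\section{Discussion}
For large populations, the default CMA-ES converges on every positive definite quadratic but can diverge when the same level sets are moved off center. A global convergence theorem for smooth strongly convex functions must therefore restrict the population size, change the parameter formulas, or assume more about the objective. The cause of the failure is step-size adaptation. Theorem \ref{thm:drift} shows that, in the limit map, the covariance is pushed away from collapse on every function in this class.

The thresholds $d_0$ and $\lambda_0(d)$ are not explicit, and the proofs use $c_1+c_\mu=1$, which requires $\lambda$ of order at least $d^2$. Our results say nothing about the smallest recommended population $\lambda=4+\lfloor3\log d\rfloor$. Theorem \ref{thm:div} is also asymptotic in time. From a start outside $\cS$, the proof allows a delay exponential in $\lambda$ before growth begins, and a run may come very close to the minimizer during that delay. It would be useful to find the smallest dimension and population for which divergence occurs.

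\appendix
\section{Supporting proofs}
\subsection{Proof of Lemma \ref{lem:pop}}\label{app:pop}
Set $w_j=0$ for $j>\mu$. Then $w_j=w(\frac j{\lambda+1})/(\lambda+O(\log\lambda))$ and $c\lambda\le\mu_w\le\lambda$. For large $\lambda$, the default formulas give
\[
1-c_\sigma\le\frac{C_d}\lambda,\quad c_c=\tfrac12+o_\lambda(1),\quad c_1\mu_w\le2,\quad c_\mu=1-c_1,\quad\frac{2\sqrt{\mu_w}}{\chi_dd_\sigma}=\beta+o_\lambda(1).
\]

(i) The variables $U_i=U(u_i)$ are independent and uniform, and they have the same order as the objective values. The order statistic $U_{(j)}$ is such that $-\log U_{(j)}$ has the law of $\sum_{i=j}^\lambda\mathsf E_i/i$, with independent standard exponentials $\mathsf E_i$. Hence $\E(\log U_{(j)}-\log\frac j{\lambda+1})^2\le C/j$. Since $w$ is $2$-Lipschitz as a function of $\log t$,
\[
\E\,\frac1\lambda\sum_j\big(\lambda w_j-w(U_{(j)})\big)^2\le\frac{C\log\lambda}\lambda .
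\]
By Cauchy--Schwarz, $\hat\nu$ and $\hat M$ differ by at most $C_d\lambda^{-1/4}$ in $L^1$ from the averages of $w(U_i)u_i$ and $w(U_i)u_iu_i^\top$. These are averages of independent variables with means $\nu,M$ and bounded variances. So $\E\xi\le C_d\lambda^{-1/4}$, and Markov's inequality gives the first claim.

Next, $|\hat\nu|^2\le\|\hat M\|\le\max_i|u_i|^2$. Since $w_d\ge1/\lambda$, we also have $\|\hat M^{-1}\|\le\lambda\max_\Gamma\|\Gamma^{-1}\|^2$, where $\Gamma$ runs over the at most $\lambda^d$ square matrices formed from $d$ distinct samples. The distance from one column of $\Gamma$ to the span of the others has the law of $|N(0,1)|$. Thus $\PP(\|\Gamma^{-1}\|>x)\le C_d/x$. A union bound gives $\E Y^2\le C_d\log^2\lambda$.

(ii), (iii) Put $\ell=2\log(\sigma'/\sigma)$ and $\tilde\alpha=(1-c_c)\alpha+h_\sigma\sqrt{c_1c_c(2-c_c)\mu_w}\,\hat\nu$. Then \eqref{eq:cma} reads
\[
\Sigma'=e^\ell\Sigma^{1/2}\big(c_\mu\hat M+\tilde\alpha\tilde\alpha^\top+\tilde cI\big)\Sigma^{1/2},\qquad a'=e^{\ell/2}\Sigma^{1/2}\tilde\alpha,
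\]
with $0\le\tilde c\le c_1$. The triangle inequality in the update of $p_\sigma$ gives
\begin{gather*}
\big|\ell-\beta|\hat\nu|\big|\le o_\lambda(1)(1+|\hat\nu|)+C_d\omega\lambda^{-1/2},\qquad\omega'\le C_d\omega/\lambda+|\hat\nu|\lambda^{-1/2},\\
h_\sigma|\hat\nu|\le C_d(1+\omega)\lambda^{-1/2}.
\end{gather*}
The last bound uses that $h_\sigma=1$ implies $|p_\sigma'|\le3\sqrt d$. These estimates prove (ii), where the final assertion also uses \eqref{eq:univ}. With $|\tilde\alpha|\le1+\sqrt2|\hat\nu|$, they give $\dist(\zeta,\zeta')\le C_d(Y+\omega\lambda^{-1/2})$, which proves (iii). \qed

\subsection{Proof of inequality \eqref{eq:1d}}\label{app:1d}
The inequality is linear in $\psi$, and $\psi$ is a positive mixture of the functions $(x-\cdot)_+$. For one such function put $\Pi=x\Phi(x)+\varphi(x)$. Gaussian integration by parts gives $\E\psi=\Pi$, $\E[\psi Z]=-\Phi$ and $\E[\psi(Z^2-1)]=\varphi$. The difference between the two sides of \eqref{eq:1d} is therefore
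\[
\varphi-2b\Phi+b^2\Pi+\frac\Phi2\ge\Phi\Big(\frac12-r\Big),\qquad r:=\frac\Phi\Pi-\frac\varphi\Phi .
\]
It remains to show $r\le1/2$. With $\varrho=\Pi/\Phi>0$ we have $r=1/\varrho+x-\varrho$ and $\varrho'=\varrho r$. Hence $r'=1-r(\varrho+1/\varrho)$, so $r'\le1-2r$ wherever $r\ge0$. If $r>1/2$ at some point, then $r$ grows exponentially as $x\to-\infty$. This is impossible, because $r\le\Phi/\Pi=O(|x|)$ there. \qed

\subsection{Proof of Lemma \ref{lem:ell}}\label{app:quad}
We use the classical characteristic function method for quadratic forms. Put $\chi(x)=\E e^{\mathrm ixq}$ and $S=(I-\mathrm ixH)^{-1}$. Completing the square gives
\begin{equation}\label{eq:char}
\E[ue^{\mathrm ixq}]=\mathrm ix\chi\,Sg,\qquad\E[(uu^\top-I)e^{\mathrm ixq}]=\mathrm ix\chi\,(HS+\mathrm ixSgg^\top S).
\end{equation}
Let $F$ be the distribution function of $q$. By Chebyshev's inequality, its median and upper quartile are at most $4\varsigma$ apart. Since $F$ is log-concave and $\log(3/2)/4\ge1/10$,
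\begin{equation}\label{eq:lc}
F(\tau-r)\le te^{-r/(10\varsigma)}\qquad(r\ge0).
\end{equation}

(i) The product $\chi S_{ii}$ is the characteristic function of $q+h_i\mathsf E$, where $\mathsf E$ is an independent standard exponential. Let $p_i$ be the density of this sum. Then \eqref{eq:char} gives $\E[u_i\one_K]=-g_ip_i(\tau)$. For $g=0$ it also gives $\E[(uu^\top-I)\one_K]=-\operatorname{diag}(h_ip_i(\tau))$. So we take $A_{ii}=p_i(\tau)/t$.

If $h_i>0$, then $p_i(\tau)=h_i^{-1}\E[F(\tau)-F(\tau-h_i\mathsf E)]$. By \eqref{eq:lc}, this lies between $t/(10\varsigma+h_i)$ and $t/h_i$, and $h_i\le\sqrt2\varsigma$. If $h_i=0$ and $g_i\ne0$, then $F$ is smooth and $p_i(\tau)=F'(\tau)\ge t/(10\varsigma)$. If $h_i=g_i=0$, we may take $A_{ii}=1/\varsigma$.

(ii) Since $h_i\le1/4$ and $\sum_ih_i^2=1$, concavity of the logarithm gives
\[
|\chi(x)|\le\prod_i(1+x^2h_i^2)^{-1/4}\le(1+x^2/16)^{-4}.
\]
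Thus $p$ is continuous and bounded by $C$, and \eqref{eq:lc} gives its lower bound. Fourier inversion of \eqref{eq:char} yields
\[
\E[u\one_K]=-\frac1{2\pi}\int e^{-\mathrm ix\tau}\chi\,Sg\,dx,\qquad\E[(uu^\top-I)\one_K]=-\frac1{2\pi}\int e^{-\mathrm ix\tau}\chi\,(HS+\mathrm ixSgg^\top S)\,dx .
\]
The two estimates follow from $\|S\|\le1$ and $\|S-I\|\le|x|h$. \qed

\subsection{Proof of Lemma \ref{lem:ld}}\label{app:ld}
Each sample satisfies $|u_i|^2\le8d$ with probability at least $7/8$. By Hoeffding's inequality, at least half of the samples do so, outside an event of probability $e^{-c\lambda}$. Since $\zeta\in\cN$, every selected sample then has $|u_{j:\lambda}|^2\le Cd$.

Truncate the weight function by setting $\bar w(t)=w(\max\{t,d^{-6}\})\le12L$ for $t\in\R$. For large $\lambda$ we have $\sum_j|w_j-\bar w(\frac j{\lambda+1})/\lambda|\le3d^{-6}$. Replacing the weights by their truncations therefore changes $\hat\nu$ and $\hat M$ by $O(d^{-5})$. It changes $\nu$ and $M$ by at most $C\|w-\bar w\|_{L^2}=O(d^{-3})$. Both errors are $o(r)$.

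Take a $1/4$-net of the unit sphere with at most $9^d$ points $z$. It suffices to treat $\phi(u)=z\cdot u$ and $\phi(u)=(z\cdot u)^2$, and to show that $\lambda^{-1}\sum_j\bar w(\frac j{\lambda+1})\phi(u_{j:\lambda})$ is within $r/10$ of $\E[\bar w(U)\phi]$ with the stated probability. The difference is at most
\[
\frac{40L}\lambda\sum_j\Big|\bar w\Big(\frac j{\lambda+1}\Big)-\bar w(U_{(j)})\Big|+\frac{12L}\lambda\sum_i\big(|\phi(u_i)|-40L\big)_++\Big|\frac1\lambda\sum_i\bar w(U_i)\phi(u_i)-\E[\bar w(U)\phi]\Big| .
\]
We bound each term by $r/30$.

\textbf{First term.} The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart} bounds by $2e^{-2\lambda x^2}$ the probability that an empirical distribution function deviates from the true one by more than $x$. So for fixed $x>0$ and large $\lambda$, we have $\max_j|U_{(j)}-\frac j{\lambda+1}|\le x$ outside an event of probability $2e^{-\lambda x^2}$. Since $\bar w$ is monotone, the first term is then at most
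\[
40L\int_0^1\big(\bar w(t-x)-\bar w(t+x)\big)\,dt+o_\lambda(1)\le CL^2x+o_\lambda(1).
\]
Take $x=cr/L^2$.

\textbf{Second term.} We have $\E\exp(\frac14(|\phi|-40L)_+)\le1+Cd^{-10}$. By Chernoff's bound, the second term exceeds $r/30$ with probability at most $e^{-c\lambda r/L}$.

\textbf{Third term.} The summands are independent, with subexponential norm at most $CL$. By Bernstein's inequality, the third term exceeds $r/30$ with probability at most $2e^{-c\lambda r^2/L^2}$.

A union bound over the net completes the proof. \qed

\end{document}
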